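# The Degrees of Freedom of the Multi-Pair MIMO Two-Way Relay Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $L$ pairs of $M$-antenna users exchange messages through one $N$-antenna relay. We determine the sum degrees of freedom (DoF) for all $L,M,N$ and almost every constant channel. For $L\ge4$ the answer was known only at the two ends of the range of $N/M$. The result extends to message cycles of any common length. It also shows that the DoF of the $K$-user MIMO Y channel tend to $2N$ as $K\to\infty$, for every $M$ and $N$. The proof builds on the cyclic network coding and the genie bound that Chaaban and Sezgin developed for the single-antenna Y-channel.

## 1. Introduction

### Model

There are $L$ clusters of $K\ge2$ users, indexed by $(l,k)$. Each user has $M$ antennas and the relay has $N$. Put $m=KM$. At each time,
$$Y_R=\sum_{l,k}H_{lk}X_{lk}+Z_R,\qquad Y_{lk}=G_{lk}X_R+Z_{lk}.$$
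The channel matrices are complex, constant and known to all nodes. The noises are independent standard complex Gaussians. All nodes are full duplex and have average power $P$. Each input may depend on the node's own messages and past outputs. A user decodes from its outputs and its own messages.

We consider two traffic patterns, both with independent messages.

* **Cyclic.** User $(l,k)$ sends a message to user $(l,k+1)$, with $k$ taken modulo $K$. The case $K=2$ is the *multi-pair two-way relay channel*.
* **Pairwise.** Each user sends a separate message to every other user in its cluster. The case $L=1$ is the *$K$-user Y channel*.

The sum DoF is $\limsup_{P\to\infty}C_{\rm sum}(P)/\log P$, written $D_{\rm cyc}$ or $D_{\rm pw}$.

Form the $N\times m$ matrices $H_l=[H_{l1}\cdots H_{lK}]$ and $G_l^T=[G_{l1}^T\cdots G_{lK}^T]$. "Almost every channel" means that the tuples $(H_l)$ and $(G_l^T)$ both avoid a fixed Lebesgue null set. This covers reciprocal channels as well as independent ones.

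### Previous results

For the multi-pair channel, Tian and Yener [2] found conditions under which the cut-set bound is attained. Wang and Jafar [3] treated two and three pairs. The best general result I know is due to Liu and Tao [4]. For $N\le 2LM$ they proved
$$D_{\rm cyc}\le 2L\min\Big\{\frac{N}{L+\lfloor N/2M\rfloor},\ \frac{2M\lceil N/2M\rceil}{L+\lceil N/2M\rceil}\Big\}.\tag{1}$$
They showed that (1) is tight when $N/M\le2+2/L$ or $N/M\ge2L-2$. The interval between these ranges was left open.

For the Y channel, see [5] for $K=4$. For general $K$, the DoF are known when $N/M\le 2+\frac4{K(K-1)}$ or $N/M\ge K-2$ [4]. Wang and Yuan [6] studied the limit $K\to\infty$. For $N>2M$, their scheme gives at most $N^2/(N-M)$ in this limit, against the upper bound $2N$. Clustered pairwise traffic is studied in [2, 4, 7].

### New results

Let $\Sigma_1=\{0,1\}$, $\Sigma_2=\{0,1,2\}$ and $\Sigma_3=\{0,1,\frac32,2,3\}$. For $L\ge4$, put $\sigma_0=0$ and $\sigma_{j+1}=L/(L-\sigma_j)$. This sequence increases to $\sigma_\infty=\frac12(L-\sqrt{L^2-4L})$. Define
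$$\Sigma_L=\{\sigma_j:j\ge0\}\ \cup\ [\sigma_\infty,L-\sigma_\infty]\ \cup\ \{L-\sigma_j:j\ge0\}.$$
For $N\le Lm$, let
$$a=\max\{\sigma\in\Sigma_L:\sigma\le N/m\},\qquad b=\min\{\sigma\in\Sigma_L:\sigma\ge N/m\}.$$

**Theorem 1.** *Let $N\le Lm$. For almost every channel, $D_{\rm cyc}=LK\,d^*$, where*
$$d^*=\min\Big\{\frac{N}{L(K-1)+a},\ \frac{bm}{L(K-1)+b}\Big\}.$$
*All messages can achieve $d^*$ DoF simultaneously. If $N\ge Lm$, then $D_{\rm cyc}=Lm$.*

In particular, the multi-pair two-way relay channel has
$$D_{\rm cyc}=\frac{4LMN}{2LM+N}\qquad\text{whenever}\qquad N(2LM-N)\ge4LM^2.$$
For example, ten pairs of single-antenna users and a five-antenna relay have exactly $8$ DoF. Here (1) gives $25/3$, and decode-and-forward gives $5$.

**Theorem 2.** *Let $n_a=2L\lfloor m/2\rfloor$ and suppose $N\le n_a$. For almost every channel,*
$$\frac{2n_aN}{n_a+N}\ \le\ D_{\rm pw}\ \le\ 2L\min\Big\{\frac N{L+a},\ \frac{bm}{L+b}\Big\}.$$
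*The bounds coincide when $m$ is even and $N/m\in\Sigma_L$. For fixed $M$ and $N$, the DoF of the $K$-user Y channel tend to $2N$ as $K\to\infty$.*

We do not determine the exact DoF of the Y channel for every fixed $K$.

### Method and credit

We take two matching ideas from Chaaban and Sezgin [1]. A cycle of $K$ messages can be served by $K-1$ lattice combinations. Conversely, a genie that reveals one message lets the rest of the cycle be decoded in turn.

With many relay antennas, the one unneeded combination from each cycle still occupies signal space. We treat it as interference and align it across cycles. Aligning with respect to all channel coefficients would also absorb the useful combinations. We therefore factor $H_l=gB_lA_l$ and align with respect to the $B_l$ only. The free factors $A_l$ keep the useful combinations separate. Lemma 8 proves this and is the main new step.

The set $\Sigma_L$ appears in the study of sums of projections [8]. The geometry in Section 3 belongs to classical quiver theory [9], and we include direct proofs. Sun [10] recently combined the same geometry with monomial alignment and entropy inequalities to solve a different problem, distributed linear computation over finite fields. Monomial alignment comes from [11, 12] and was applied to compute-and-forward in [13]. Our downlink is related to reverse compute-and-forward [14].

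## 2. Quoted results

**Theorem A** (entropic Brascamp–Lieb inequality [15, 16]). *Let $Q_l:\mathbb R^s\to\mathbb R^{s_l}$ be surjective linear maps and let $c>0$. Suppose that $s=c\sum_l s_l$ and that $\dim V\le c\sum_l\dim Q_lV$ for every subspace $V$. Then there is a constant $C$ such that $h(X)\le c\sum_lh(Q_lX)+C$ for every $X$ with bounded density and finite second moment.*

**Theorem B** (Aka, Breuillard, Rosenzweig and de Saxcé [17, Theorems 1.5 and 1.10]). *Let $\Omega$ be a connected open subset of a Euclidean space. Let $\omega\mapsto\Phi_\omega\in{\rm Hom}(V,E)$ be real analytic on $\Omega$, where $V$ and $E$ are finite-dimensional real normed spaces. Let $\Lambda\subset V$ be a lattice and let $T\ge1$. Suppose that $\max_\omega\dim\Phi_\omega W\ge(\dim W)/T$ for every subspace $W$. Then for almost every $\omega$ and every $\varepsilon>0$ there is $c_0>0$ with*
$$\|\Phi_\omega v\|\ge c_0\|v\|^{-(T-1+\varepsilon)}\qquad\text{for all } v\in\Lambda\setminus\{0\}.$$

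**Theorem C** (Rado's theorem, defect form [18]). *For subspaces $S_1,\dots,S_n$, the largest dimension spanned by vectors $s_j\in S_j$ is $\min_{J\subseteq\{1,\dots,n\}}\big(\dim\sum_{j\in J}S_j+n-|J|\big)$.*

**Theorem D** (Khinchin's flatness theorem; see [19]). *For each $s$ there is a constant $w_s$ such that every convex body $\mathcal K\subset\mathbb R^s$ satisfying $\max_{x,y\in\mathcal K}\langle x-y,v\rangle>w_s$ for all $v\in\mathbb Z^s\setminus\{0\}$ contains an integer point.*

We also use an elementary fact (compare [17, Lemma 1.8]). Call a function $\delta$ on subspaces *supermodular* if $\delta(U+U')+\delta(U\cap U')\ge\delta(U)+\delta(U')$. The sum of two maximizers is then a maximizer. So if $\delta$ takes finitely many values, it has a *largest maximizer*, which contains all the others. The same holds for tuples of subspaces.

## 3. A normal form for generic channels

In this section $N\le Lm$, and "generic" means outside a proper algebraic subset. Put $e(p,q)=p^2-Lpq+Lq^2$.

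**Lemma 3.** *Write fractions in lowest terms. Every $p/q\in\Sigma_L$ has $e(p,q)\le L$. If $a=p_1/q_1<b=p_2/q_2$ are consecutive in $\Sigma_L$, then $b(L-a)=L$ and $p_2q_1-p_1q_2=1$.*

*Proof.* For $L\le3$, inspect the lists. Let $L\ge4$. On the central interval, $e\le0$. The map $(p,q)\mapsto(Lq-p,(L-1)q-p)$ has determinant $1$, preserves $e$, and sends $\sigma_j$ to $\sigma_{j+2}$. The claims for the lower sequence therefore follow from its first terms $0/1$, $1/1$, $L/(L-1)$ and its recursion. The map $(p,q)\mapsto(Lq-p,q)$ has determinant $-1$ and preserves $e$. It transfers the claims to the upper sequence. ∎

Call a tuple $(B_1,\dots,B_L)$ of $N\times m$ matrices **balanced** if
$$\dim\sum_lB_lU_l\ \ge\ \frac N{Lm}\sum_l\dim U_l\qquad\text{for all subspaces }U_l\subseteq\mathbb C^m.$$

**Lemma 4.** *If $N/m\in\Sigma_L$, a generic tuple is balanced.*

*Proof.* Say that $B$ *admits* $(i;u_1,\dots,u_L)$ if there are subspaces $I\subseteq\mathbb C^N$ and $U_l\subseteq\mathbb C^m$ of these dimensions with $B_lU_l\subseteq I$. This is a Zariski-closed condition, because Grassmannians are projective. So being balanced is an open condition, and one example suffices.

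A direct sum of two balanced tuples with the same ratio is balanced. To see this, apply the definition to the intersections of the $U_l$ with the first summand and to their projections on the second, and add. We may therefore assume $\gcd(N,m)=1$, so that $e(N,m)\le L$.

A generic $B$ admits exactly those dimension vectors that every tuple admits. This set is invariant under permutations of the $u_l$. Consider the supermodular function
$$\delta(U)=\frac N{Lm}\sum_l\dim U_l-\dim\sum_lB_lU_l,$$
and let $U$ be its largest maximizer. Every permutation of $(\dim U_l)_l$ is the dimension vector of a maximizer, which is contained in $U$. Hence all $\dim U_l$ equal a common value $u$. Put $i=\dim\sum_lB_lU_l$. If $B$ is not balanced, then $\Delta=Nu-im\ge1$.

The variety of triples $(I,(U_l),B)$ with these dimensions and with $B_lU_l\subseteq I$ has dimension $LNm+\chi$, where
$$\chi=i(N-i)+Lu(m-u)-Lu(N-i).$$
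It projects onto the space of all tuples, so $\chi\ge0$. Substituting $i=(Nu-\Delta)/m$ gives
$$m^2\chi=e(N,m)\,u(m-u)-\Delta\big[N(m-u)+(Lm-N)u\big]-\Delta^2.$$
Both $u$ and $m-u$ are at least $u(m-u)/m$, so the bracket is at least $Lu(m-u)$. Thus $\chi<0$, a contradiction. ∎

Given splittings $N=N_1+N_2$ and $m=m_1+m_2$, let $\mathcal B$ be the vector space of tuples
$$B_l=\begin{pmatrix}B_l^1&B_l^0\\0&B_l^2\end{pmatrix},\qquad B_l^j\text{ of size }N_j\times m_j\quad(j=1,2).$$
Call the splitting **admissible** if the following map is dominant, that is, has Zariski-dense image:
$$GL_N\times\mathcal B\times GL_m^L\ni(g,B,A)\longmapsto(gB_lA_l)_{l}.\tag2$$
The trivial splitting $N_2=m_2=0$ is always admissible.

A dominant map is a submersion on a dense Zariski-open set, whose image has full measure. Fubini's theorem in local coordinates then gives:

> $(\ast)$ For an admissible splitting, if $\mathcal E\subseteq\mathcal B\times GL_m^L$ has full measure, then almost every tuple equals $(gB_lA_l)_l$ for some $g$ and some $(B,A)\in\mathcal E$.

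**Lemma 5.** *There is an admissible splitting with $m_1\ge1$, $N_1=am_1$ and $N_2=bm_2$.*

*Proof.* If $a=b$, use the trivial splitting. Otherwise, by Lemma 3, $(N,m)$ is a positive integer combination of $(p_1,q_1)$ and $(p_2,q_2)$. Let $(N_1,m_1)$ and $(N_2,m_2)$ be the two summands.

By Lemma 4 we can choose $B$ block diagonal with $B^1$ and $B^2$ balanced. We show that the differential of (2) at $(I,B,I)$ is onto. Its image contains $\mathcal B$. So it suffices to show that the map on lower-left blocks,
$$(\xi,\eta_1,\dots,\eta_L)\longmapsto(\xi B_l^1+B_l^2\eta_l)_l,$$
is onto. Here $\xi$ is $N_2\times N_1$ and each $\eta_l$ is $m_2\times m_1$. The source has dimension $m_1m_2(ab+L)$ and the target has dimension $m_1m_2Lb$. These are equal by Lemma 3, so it suffices to prove injectivity.

Suppose that $\xi B^1_l=-B^2_l\eta_l$ for all $l$, and put $r=\sum_l\operatorname{rank}\eta_l$.

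* The image of $\xi$ contains $\sum_lB_l^2\operatorname{im}\eta_l$, so $\operatorname{rank}\xi\ge br/L$.
* The kernel of $\xi$ contains $\sum_lB_l^1\ker\eta_l$, which has dimension at least $N_1-ar/L$. So $\operatorname{rank}\xi\le ar/L$.

Since $a<b$, we get $r=0$ and $\xi=0$. ∎

## 4. The converse

Let $N\le Lm$. By Lemmas 4 and 5 and $(\ast)$, for almost every channel we can write $G_l^T=gB_lA_l$ with $B^1$ and $B^2$ balanced. Below, $\mathsf H$ is Shannon entropy and $[\cdot]$ is coordinatewise rounding to the Gaussian integers. The letter $C$ denotes constants that depend only on the channel.

**Lemma 6.** *Let $X\in\mathbb C^N$ have finite second moment and be independent of the noise, and let $Y_l=G_lX+Z_l$. Then*
$$h(Y_1,\dots,Y_L)\le c\sum_lh(Y_l)+\kappa\log(1+\mathbb E\|X\|^2)+C$$
*for both $(c,\kappa)=(b/L,\,0)$ and $(c,\kappa)=(a/L,\,N-am)$.*

*Proof.* First let $(B_l')$ be any balanced tuple of $N'\times m'$ matrices, with $\rho=N'/m'$. We claim that every Gaussian-integer random vector $\bar X$ with finite second moment satisfies
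$$\mathsf H(\bar X)\le\frac\rho L\sum_l\mathsf H([B_l'^T\bar X])+C.\tag3$$
This is trivial if $N'=0$, so let $N'>0$. For a complex subspace $V\subseteq\mathbb C^{N'}$, let $U_l$ be the annihilator of $B_l'^TV$. Then $\sum_lB'_lU_l$ annihilates $V$, so balancedness gives
$$\dim V\le\frac\rho L\sum_l\dim B_l'^TV.$$
Taking $V=\mathbb C^{N'}$ shows that each $B_l'^T$ is onto. For a real subspace $V$, the same inequality follows by adding the inequalities for $V\cap\sqrt{-1}\,V$ and $V+\sqrt{-1}\,V$.

Apply Theorem A to $\bar X+U$, where $U$ is independent and uniform on the unit cube. We have $h(\bar X+U)=\mathsf H(\bar X)$. Also $B_l'^T(\bar X+U)$ differs from $[B_l'^T\bar X]$ by a bounded vector, so its differential entropy is at most $\mathsf H([B_l'^T\bar X])+C$. This proves (3).

Now put $\bar X=[g^TX]=(\bar X^1,\bar X^2)$. Define $V_l=(V_l^1,V_l^2)$ by
$$V_l^1=[(B_l^1)^T\bar X^1],\qquad V_l^2=[(B_l^0)^T\bar X^1]+[(B_l^2)^T\bar X^2].$$
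Apply (3) to $\bar X^1$, and to $\bar X^2$ conditionally on $\bar X^1$. Since $V_l^1$ is a function of $\bar X^1$,
$$\mathsf H(\bar X)\le\frac aL\sum_l\mathsf H(V_l^1)+\frac bL\sum_l\mathsf H(V_l^2\mid V_l^1)+C.$$
We have $\mathsf H(V_l^2)\le m_2\log(1+\mathbb E\|X\|^2)+C$ and $(b-a)m_2=N-am$. Therefore, for both choices of $(c,\kappa)$,
$$\mathsf H(\bar X)\le c\sum_l\mathsf H(V_l)+\kappa\log(1+\mathbb E\|X\|^2)+C.$$

The vector $\bar X$ determines $X$ up to a bounded error, so $h(Y_1,\dots,Y_L)\le\mathsf H(\bar X)+C$. Also $V_l-[A_l^{-T}Y_l]$ has bounded second moment, so $\mathsf H(V_l\mid Y_l)\le C$. Hence
$$h(Y_l)\ge I(V_l;Y_l)+h(Z_l)\ge\mathsf H(V_l)-C.$$
These bounds together prove the lemma. ∎

### The genie bound

Take a sequence of codes with length $n\to\infty$ and vanishing error probability, and let $P\ge2$. Let $W_l$ be the messages of cluster $l$, with total rate $R_l$. Following [1], reveal a set $\Gamma_l$ of messages that meets every cycle.

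* For cyclic traffic, reveal the message of smallest rate, and put $\lambda=K$.
* For pairwise traffic, reveal either all messages $k\to k'$ with $k<k'$ or all those with $k>k'$, whichever set has the smaller rate. Put $\lambda=2$.

The revealed rate satisfies $\gamma_l\le R_l/\lambda$. Write $R=\sum_lR_l$, $\gamma=\sum_l\gamma_l$, $\Gamma=(\Gamma_l)_l$ and $W=(W_l)_l$. Let $Y^n$ be the outputs of all users.

Given $\Gamma$ and $Y^n$, the users' decoders can be run in an order such that each user's outgoing messages are already known when its turn comes. This recovers $W$ with vanishing error probability. Moreover $h(Y^n\mid W)\ge0$ by the chain rule, since each output contains fresh Gaussian noise. Fano's inequality gives
$$h(Y^n\mid\Gamma)\ge n(R-\gamma)-o(n).\tag4$$

Let $R_{lk}^{\rm in}$ be the rate decoded by user $(l,k)$. That user decodes from $Y_{lk}^n$ and its outgoing messages, so
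$$h(Y_{lk}^n\mid W_l)\le n(M\log P-R^{\rm in}_{lk}+C)+o(n).$$
Since $\sum_kR_{lk}^{\rm in}=R_l$,
$$h(Y_l^n\mid\Gamma_l)\le n(R_l-\gamma_l)+\sum_kh(Y_{lk}^n\mid W_l)\le n(m\log P-\gamma_l+C)+o(n).\tag5$$

Apply Lemma 6 at each time $t$, conditionally on $(\Gamma,Y^{t-1})$. This is valid for adaptive codes, because the time-$t$ noise is independent of $(\Gamma,Y^{t-1},X_R(t))$. Sum over $t$, use Jensen's inequality, and drop conditioning on the right. The result is
$$h(Y^n\mid\Gamma)\le c\sum_lh(Y_l^n\mid\Gamma_l)+n\kappa\log P+nC.$$
With (4) and (5), this gives $R-(1-c)\gamma\le(cLm+\kappa)\log P+C$. Now $c\le1$ and $\gamma\le R/\lambda$. The two choices of $(c,\kappa)$ therefore bound the sum DoF $D$ by
$$D\le\lambda L\min\Big\{\frac N{L(\lambda-1)+a},\ \frac{bm}{L(\lambda-1)+b}\Big\}.\tag6$$

## 5. Achievability

**Proposition 7.** *Take an admissible splitting with $N_j\le Lm_j$ for $j=1,2$. Let $1\ge f_1\ge f_2\ge0$ and $d=f_1m_1+f_2m_2$. Suppose that $0<d\le M$ and*
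$$L(K-1)d+f_1N_1+f_2N_2\le N.\tag7$$
*Then, for almost every channel, all messages of the cyclic traffic simultaneously achieve $d$ DoF.*

In (7), the first term is the space taken by the useful combinations. The other two terms are the space taken by the aligned interference.

### 5.1 Signal spaces

Regard the free entries $t_1,\dots,t_\beta$ of $B\in\mathcal B$ as variables. Add one more variable $z$, and write $\theta=(B,z)$. For a large integer $r$ and $j=1,2$, let
$$F_j=\operatorname{span}_{\mathbb C}\{z^{\alpha_0}t_1^{\alpha_1}\cdots t_\beta^{\alpha_\beta}:\ 0\le\alpha_0<\lfloor f_jr\rfloor,\ \ 0\le\alpha_1,\dots,\alpha_\beta<r\}.$$
Define $F_j^+$ in the same way, but with $\alpha_1,\dots,\alpha_\beta\le r$. Put $T=r(r+1)^\beta$. Then $\dim F_j\le\dim F_j^+\le f_jT$.

Define the spaces of polynomial vectors
$$\mathcal U=F_1^{m_1}\oplus F_2^{m_2},\qquad\mathcal I=(F_1^+)^{N_1}\oplus(F_2^+)^{N_2}.$$
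We have $\dim\mathcal U\le dT$, and $\dim\mathcal U/T\to d$ as $r\to\infty$. Since $B_l$ is block triangular and $F_2\subseteq F_1$, we have the alignment property
$$B_l\,\mathcal U\subseteq\mathcal I\quad\text{for every }l.$$

The relay will decode an element of
$$\mathcal V=\Big\{(u,(w_{lk})):\ u\in\mathcal I,\ w_{lk}\in\mathcal U,\ \sum_kw_{lk}=0\text{ for each }l\Big\}.$$
Let $E_k$ be the projection of $\mathbb C^m=(\mathbb C^M)^K$ onto its $k$th block. For $\omega=(\theta,A)$ in the connected open set $\Omega=\mathcal B\times\mathbb C\times GL_m^L$, define $\Phi_\omega:\mathcal V\to\mathbb C^N$ by
$$\Phi_\omega(u,w)=u(\theta)+\sum_{l,k}B_lA_lE_kA_l^{-1}w_{lk}(\theta).$$

### 5.2 The separation lemma

**Lemma 8.** *Every real subspace $\mathcal W\subseteq\mathcal V$ satisfies $\max_\omega\dim_{\mathbb R}\Phi_\omega\mathcal W\ge(\dim_{\mathbb R}\mathcal W)/T$.*

*Proof.* **Step 1: symmetry.** Let $\varrho(\mathcal W)$ denote the maximum. By analyticity it is attained for almost every $\omega$. Choosing one $\omega$ that attains it for $\mathcal W$, $\mathcal W'$, their sum and their intersection shows that $\varrho$ is submodular. Hence $\dim_{\mathbb R}\mathcal W-T\varrho(\mathcal W)$ is supermodular. It suffices to prove the lemma for its largest maximizer $\mathcal W$.

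This subspace is invariant under every linear automorphism that preserves $\varrho$. Multiplication by $\sqrt{-1}$ is one such automorphism, so $\mathcal W$ is complex. From now on dimensions are complex.

Permuting $w_{l1},\dots,w_{lK}$ also preserves $\varrho$, because it has the same effect as multiplying $A_l$ on the right by a block permutation matrix. So $\mathcal W$ is invariant under the product of symmetric groups $\mathfrak S_K^L$. As a representation of this group,
$$\mathcal V=\mathcal I\oplus\bigoplus_l\mathcal U\otimes{\rm Std}_l.$$
Here ${\rm Std}_l$ is the sum-zero representation of the $l$th factor, and the action on $\mathcal I$ is trivial. The ${\rm Std}_l$ are irreducible, nontrivial and pairwise non-isomorphic. By Schur's lemma,
$$\mathcal W=\mathcal W_0\oplus\bigoplus_l\mathcal W_l\otimes{\rm Std}_l\qquad\text{with }\mathcal W_0\subseteq\mathcal I,\ \mathcal W_l\subseteq\mathcal U.$$

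**Step 2: evaluation.** Let $F$ be a finite-dimensional space of polynomials and $\mathcal S\subseteq F^s$ a subspace. Write $\mathcal S(\theta)\subseteq\mathbb C^s$ for its space of values at $\theta$. For generic $\theta$,
$$\dim\mathcal S\le\dim F\cdot\dim\mathcal S(\theta).\tag8$$
Indeed, $s'=\dim\mathcal S(\theta)$ is the rank of $\mathcal S$ over the field of rational functions. So some $s'$ coordinates determine each element of $\mathcal S$, and $\mathcal S$ embeds in $F^{s'}$.

Fix a generic $\theta$. Let $\pi$ be the projection on the last $N_2$ coordinates. For a subspace $X\subseteq\mathbb C^N$, put
$$\mu(X)=f_1\dim(X\cap\ker\pi)+f_2\dim\pi X,$$
$$\nu(X)=(1-f_1)\dim(X\cap\ker\pi)+(1-f_2)\dim\pi X.$$
Both functions are monotone, and $\mu+\nu=\dim$.

Let $X_0=\mathcal W_0(\theta)$ and $x_l=\min\{\dim\mathcal W_l(\theta),M\}$. Apply (8) to $\mathcal W_0\cap\ker\pi$, to $\pi\mathcal W_0$, and to $\mathcal W_l\subseteq F_1^m$. Using also $\dim\mathcal W_l\le dT\le MT$, we get
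$$\dim\mathcal W_0\le T\mu(X_0),\qquad\dim\mathcal W_l\le T\min\{x_l,d\}.\tag9$$

For $J\subseteq\{1,\dots,L\}$, let $S_J=\sum_{l\in J}\operatorname{im}B_l$. The generic blocks $B_l^j$ with $l\in J$ together have rank $\min\{N_j,|J|m_j\}\ge|J|N_j/L$. By (7),
$$\nu(S_J)\ge\frac{|J|}L(N-f_1N_1-f_2N_2)\ge|J|(K-1)d.\tag{10}$$

**Step 3: the useful directions are free.** Choose $X_l\subseteq\mathcal W_l(\theta)$ of dimension $x_l$. Then $\Phi_\omega\mathcal W\supseteq X_0+\sum_lB_lX_l'$, where
$$X_l'=\Big\{\sum_kA_lE_kA_l^{-1}y_k:\ y_k\in X_l,\ \sum_ky_k=0\Big\}.$$
We claim that, by the choice of $A_l$, we can make $X_l'$ any subspace of dimension $(K-1)x_l$ that meets $X_l$ trivially.

Fix $O\subseteq\mathbb C^M$ of dimension $x_l$. Choose $A_l$ to map $\{(o,\dots,o):o\in O\}$ onto $X_l$, and to map $\{(o_1,\dots,o_K)\in O^K:\sum_ko_k=0\}$ onto the prescribed subspace. If $y_k=A_l(o_k,\dots,o_k)$, then $\sum_kA_lE_kA_l^{-1}y_k=A_l(o_1,\dots,o_K)$. This proves the claim.

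**Step 4: counting.** Since $Kx_l\le m$, we may take each $X_l'$ to be spanned by $(K-1)x_l$ generic vectors of $\mathbb C^m$. Apply Theorem C in $\mathbb C^N/X_0$, with the image of $B_l$ repeated $(K-1)x_l$ times. For some $J$,
$$\dim\Phi_\omega\mathcal W\ge\dim(X_0+S_J)+(K-1)\sum_{l\notin J}x_l.$$
By monotonicity, $\dim(X_0+S_J)\ge\mu(X_0)+\nu(S_J)$. So (10) and (9) give
$$\dim\Phi_\omega\mathcal W\ge\mu(X_0)+(K-1)\Big(|J|d+\sum_{l\notin J}x_l\Big)\ge\frac{\dim\mathcal W}T.\qquad∎$$

### 5.3 Proof of Proposition 7

Let $\mathcal U_{\mathbb Z}$ and $\mathcal V_{\mathbb Z}$ be the lattices of elements with Gaussian-integer coefficients. Identify $\mathcal U_{\mathbb Z}$ with $\mathbb Z^{n_0}$, where $n_0=2\dim\mathcal U$, and let $\langle\cdot,\cdot\rangle$ be the standard inner product. Fix $\varepsilon>0$ and put $\tau=T-1+\varepsilon$.

Combine Lemma 8, Theorem B and $(\ast)$. For almost every uplink there are $g$ and $\omega=(B,z,A)$ such that $H_l=gB_lA_l$ and the map $\Psi=g\Phi_\omega$ satisfies
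$$\|\Psi v\|\ge c_0\|v\|^{-\tau}\qquad(v\in\mathcal V_{\mathbb Z}\setminus\{0\}).\tag{11}$$

Define $\iota_{lk}:\mathcal U_{\mathbb Z}\to\mathcal V_{\mathbb Z}$ by $\iota_{lk}s=(B_ls,w)$, where $w_{lk}=(K-1)s$, $w_{lk'}=-s$ for $k'\ne k$, and $w$ vanishes in the other clusters. Here $B_ls$ is a product of polynomials, so $\iota_{lk}$ does not depend on the channel. Let $Q_{lk}s\in\mathbb C^M$ be $K$ times the $k$th block of $A_l^{-1}s(\theta)$. Since $\sum_kE_k=I$,
$$\Psi\iota_{lk}s=K\,gB_lA_lE_kA_l^{-1}s(\theta)=H_{lk}Q_{lk}s.\tag{12}$$

The same construction for $(G_l^T)$ gives maps $\Psi'$ and $Q'_{lk}$. They satisfy (11) and $\Psi'\iota_{lk}=G_{lk}^TQ'_{lk}$.

Let $p$ be a large integer. User $(l,k)$ holds a symbol $s_{lk}\in\{0,\dots,p-1\}^{n_0}$. Implied constants below do not depend on $p$.

**Uplink.** User $(l,k)$ sends $p^{\tau+\varepsilon}Q_{lk}s_{lk}$. By (12), the relay receives
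$$p^{\tau+\varepsilon}\Psi v+Z_R,\qquad v=\sum_{l,k}\iota_{lk}s_{lk}.$$
All possible $v$ have norm $O(p)$. By (11), their noiseless images are separated by at least a constant times $p^\varepsilon$. So the relay recovers $v$ with error probability tending to $0$ as $p\to\infty$.

The components of $v$ include $w_{lk}=Ks_{lk}-\sum_{k'}s_{lk'}$. Hence the relay knows the cyclic differences
$$\delta_{lk}=s_{l,k-1}-s_{lk}=(w_{l,k-1}-w_{lk})/K.$$

**Downlink.** The relay defines a real linear functional on $\mathcal V$ by
$$\varphi(\tilde u,\tilde w)=\frac1{Kp}\sum_{l,k}\langle\delta_{lk},\tilde w_{lk}\rangle.$$
The differences around each cycle sum to zero. Therefore
$$\varphi(\iota_{lk}s)=\langle\delta_{lk},s\rangle/p.\tag{13}$$

Choose $\eta>0$ such that $\eta\|\iota_{lk}s\|\le1/4$ for all $l,k$ and all standard basis vectors $s$. In the real dual space of $\mathcal V$, let $\mathcal K$ be the convex body of functionals
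$$v\mapsto\operatorname{Re}(x^T\Psi'v)+\zeta(v),\qquad\|x\|\le C_1p^\tau,\quad\|\zeta\|\le\eta/p.$$
Its width in a direction $v\in\mathcal V_{\mathbb Z}\setminus\{0\}$ is
$$2\big(C_1p^\tau\|\Psi'v\|+\eta\|v\|/p\big).$$
Let $w_*$ be the flatness constant of Theorem D in this dimension. If $\|v\|\ge w_*p/\eta$, the width is at least $2w_*$. Otherwise, by (11), it is at least $2C_1c_0(\eta/w_*)^\tau$. This exceeds $w_*$ if the constant $C_1$ is large enough.

By Theorem D, $\varphi-\mathcal K$ contains a point of the lattice dual to $\mathcal V_{\mathbb Z}$. So there are $x$ and $\zeta$, within the stated bounds, such that
$$\operatorname{Re}(x^T\Psi'v)\equiv\varphi(v)-\zeta(v)\pmod 1\qquad(v\in\mathcal V_{\mathbb Z}).$$

The relay sends $p^{1+\varepsilon}x$. For each standard basis vector $s$, user $(l,k)$ computes
$$p^{-1-\varepsilon}\operatorname{Re}(Y_{lk}^TQ'_{lk}s)=\operatorname{Re}(x^T\Psi'\iota_{lk}s)+\text{noise}.$$
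By (13), the first term is within $1/(4p)$ of $\langle\delta_{lk},s\rangle/p$ modulo $1$. The noise has standard deviation $O(p^{-1-\varepsilon})$. So the user recovers $\delta_{lk}$ modulo $p$ with probability tending to $1$. Adding its own symbol gives $s_{l,k-1}$.

**Rate.** Every transmitted vector has norm $O(p^{T+2\varepsilon})$. We may therefore take $p$ of order $P^{1/(2T+4\varepsilon)}$. Repeat the scheme in every time slot, with the relay one slot behind.

With independent uniform symbols, each source and its destination see a memoryless channel whose symbol error probability is $o(1)$. By Fano's inequality, its mutual information is $(1-o(1))\,n_0\log p$. Independent random codebooks achieve these rates simultaneously. Each message thus achieves $\dim\mathcal U/(T+2\varepsilon)$ DoF.

This tends to $d$ as $r\to\infty$. Only countably many null sets have been excluded. ∎

## 6. Proofs of the theorems

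**Theorem 1.** Let $N\le Lm$. The converse is (6) with $\lambda=K$.

For achievability, use the splitting of Lemma 5 and put $d=d^*$. Since $a\le b\le L$, we have $N_j\le Lm_j$ and $d\le M$.

* If $d\le m_1$, take $f_1=d/m_1$ and $f_2=0$. Condition (7) becomes $(L(K-1)+a)d\le N$.
* If $d>m_1$, take $f_1=1$ and $f_2=(d-m_1)/m_2$. Then $f_1N_1+f_2N_2=N-b(m-d)$, and (7) becomes $(L(K-1)+b)d\le bm$.

Both conditions hold by the definition of $d^*$, so Proposition 7 applies.

If $N>Lm$, use only $Lm$ relay antennas. Then $a=b=L$ and $d^*=M$. No user can receive more than $M$ DoF, so $D_{\rm cyc}=Lm$. ∎

**Theorem 2.** The upper bound is (6) with $\lambda=2$.

For the lower bound, list the $m$ antennas of each cluster user by user. Pair antenna $j$ with antenna $j+\lceil m/2\rceil$ for $1\le j\le\lfloor m/2\rfloor$. Paired antennas belong to different users, because $\lceil m/2\rceil\ge M$. This gives a two-way relay channel with $n_a/2$ pairs of single-antenna users. Apply Proposition 7 to it, with the trivial splitting and $f_1=N/(n_a+N)\le\frac12$. Each of the $n_a$ antennas delivers $2N/(n_a+N)$ DoF.

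If $m$ is even and $a=b=N/m$, both bounds equal $2LmN/(Lm+N)$. For $L=1$, the upper bound is at most $2N$, and the lower bound tends to $2N$ as $K\to\infty$. ∎
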